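\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\eps}{\varepsilon}

\title{\bf The moduli of heterodimensional cycles that force blenders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We determine which values of the moduli $\theta,\omega_1,\omega_2$ guarantee that blenders accumulate on a non-degenerate heterodimensional cycle of coindex 1 with a nonreal central multiplier. In every class $C^r$ with $1<r<\infty$, these are exactly the values for which at least one of $\theta,\omega_1/2\pi,\omega_2/2\pi$ is irrational and the orders of the rotations by $\omega_1$ and $\omega_2$ do not form one of the six pairs $(1,3)$, $(1,4)$, $(1,5)$, $(2,4)$, $(3,3)$, $(4,4)$. We also find the exact conditions that guarantee a center-stable blender, a center-unstable blender, or both. The existence results involve no perturbation, and they hold for $r=\infty,\omega$ as well.

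\tableofcontents

\section{Introduction}

Blenders are hyperbolic sets whose stable or unstable sets robustly meet discs of too small a dimension for a transverse intersection. Bonatti and D\'iaz introduced them in \cite{BD96}, and showed in \cite{BD08} that they are created by $C^1$-small perturbations of heterodimensional cycles of coindex 1; see \cite{BDKLP} for an extension to a class of cycles of coindex 2. Li and Turaev \cite{LT} discovered that for $C^2$ systems a perturbation is often unnecessary: blenders are already present near the cycle if its moduli of topological conjugacy are rationally independent. Li \cite{Li} weakened this arithmetic condition considerably for cycles with a nonreal central multiplier. In this paper we find the optimal condition for such cycles.

\subsection{Blenders and moduli}

Let $f$ be a $C^r$ diffeomorphism of a $d$-dimensional manifold. We allow any real $r>1$, as well as $r=\infty,\omega$. A basic set is a compact, transitive, locally maximal hyperbolic set, and its index is the rank of its unstable bundle.

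\begin{defi}[Blenders, {\cite[Definition 6.11]{BDV}}]
A basic set $\Lambda$ of index $d^u$ is a {\em cs-blender} if there is a non-empty $C^1$-open set of embedded closed discs of dimension $d-d^u-1$, each of which meets the unstable set of the continuation of $\Lambda$ for all diffeomorphisms in some $C^1$-neighborhood of $f$. A {\em cu-blender} is a cs-blender of $f^{-1}$.
\end{defi}

By a {\em cycle} we mean the union of two hyperbolic periodic orbits $L_1,L_2$, of indices $d_1$ and $d_2=d_1+1$, and two orbits $\Gamma^0\subset W^u(L_1)\cap W^s(L_2)$ and $\Gamma^1\subset W^u(L_2)\cap W^s(L_1)$. The {\em central multipliers} are the stable multiplier $\lambda$ of $L_1$ and the unstable multiplier $\gamma$ of $L_2$ closest to the unit circle. Each is assumed to be simple and, up to conjugation, the only one of its absolute value. We consider cycles that satisfy the non-degeneracy conditions of \cite{LT,Li}, recalled in Section~\ref{sec:nd}. The moduli are
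\[
\theta=-\frac{\ln|\lambda|}{\ln|\gamma|},\qquad \omega_1=\arg\lambda\in[0,\pi],\qquad \omega_2=\arg\gamma\in[0,\pi].
\]
Let $q_j$ be the denominator of $\omega_j/2\pi$ in lowest terms, with $q_j=\infty$ if this number is irrational. Thus $q_j=1$ for a positive multiplier and $q_j=2$ for a negative one. We always assume that {\em at least one central multiplier is nonreal}, that is, $\max(q_1,q_2)\ge3$. The real case is treated in \cite{LT}.

The strongest earlier result is \cite[Theorem A]{Li}, for $r\ge2$. It gives a cs-blender and a cu-blender when $q_1=q_2=\infty$. It gives one blender when exactly one $q_j$ is infinite (the detailed statements, Theorems 1 and 2 there, take the other to be at most $2$ or at least $8$). Finally, it gives one blender when $\theta$ is irrational and neither $q_j$ lies between $3$ and $8$.

We call $(q_1,q_2)$ {\em exceptional} if, up to order, it is one of
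\begin{equation}\label{eq:list}
(1,3),\quad(1,4),\quad(1,5),\quad(2,4),\quad(3,3),\quad(4,4).
\end{equation}
We also use two conditions, which are interchanged by time reversal:
\begin{itemize}[nosep,leftmargin=1.4cm]
\item[(CS)] $\omega_2/2\pi$ is irrational, or $\theta,\omega_1/2\pi,1$ are rationally independent;
\item[(CU)] $\omega_1/2\pi$ is irrational, or $\theta^{-1},\omega_2/2\pi,1$ are rationally independent.
\end{itemize}

\begin{thma}\label{thm:A}
Let $f$ be of class $C^r$, $r>1$, and have a non-degenerate cycle with a nonreal central multiplier. Let $U$ be any neighborhood of the cycle.
\begin{enumerate}[label=(\arabic*),nosep]
\item If (CS) holds, then $U$ contains a cs-blender of index $d_1$. If (CU) holds, then $U$ contains a cu-blender of index $d_2$. If both hold, the two blenders can be chosen so that their stable and unstable sets intersect cyclically and $C^1$-robustly.
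\item If $\theta$ is irrational and $(q_1,q_2)$ is not exceptional, then $U$ contains a blender.
\item If $\theta$ is irrational and $(q_1,q_2)$ is exceptional, then $U$ contains a blender unless the curve of heteroclinic points through $\Gamma^1$ satisfies the differential identity \eqref{eq:identity} along a whole arc.
\end{enumerate}
\end{thma}

Compared with \cite[Theorem A]{Li}, the infinitely many excluded pairs $(q_1,q_2)$ are reduced to six, and for these six only cycles of infinite codimension remain. The regularity is lowered from $C^2$ to $C^{1+\alpha}$.

\subsection{Cycles without blenders}

One might expect a single irrational modulus to be always enough. This is false, and none of the arithmetic conditions in Theorem~\ref{thm:A} can be relaxed.

\begin{thma}\label{thm:B}
Fix $\theta>0$ and $\omega_1,\omega_2\in[0,\pi]$ with $\max(q_1,q_2)\ge3$. In each of the following cases there are a diffeomorphism $f$, a non-degenerate cycle of $f$ with these moduli, and a neighborhood $U$ of the cycle with the stated properties.
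\begin{enumerate}[label=(\arabic*),nosep]
\item If (CS) fails: $f$ is $C^\infty$ and $U$ contains no cs-blender. The same holds for (CU) and cu-blenders.
\item If $\theta,\omega_1/2\pi,\omega_2/2\pi$ are all rational: $f$ is $C^\infty$ and $U$ contains no blender.
\item If $(q_1,q_2)$ is exceptional and $r<\infty$ is given: $f$ is $C^r$ and $U$ contains no blender. For the pairs $(1,3),(1,4),(2,4)$, one can take $f$ of class $C^\infty$.
\end{enumerate}
\end{thma}

Item (2) is known \cite[Theorem B]{Li} and is included for completeness. Item (1) settles a point left open in \cite[Section 2]{Li}, where the two types of blenders could not be shown to coexist without rational independence: in general they do not coexist.

Let us say that a triple of moduli {\em forces} an object in the class $C^r$ if this object exists in every neighborhood of every non-degenerate $C^r$ cycle with these moduli, in any dimension. The two theorems give

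\begin{cor}\label{cor}
Let $1<r<\infty$ and $\max(q_1,q_2)\ge3$. In the class $C^r$, the triple $(\theta,\omega_1,\omega_2)$
\begin{itemize}[nosep]
\item forces a blender if and only if at least one of $\theta,\omega_1/2\pi,\omega_2/2\pi$ is irrational and $(q_1,q_2)$ is not exceptional;
\item forces a cs-blender if and only if (CS) holds, and a cu-blender if and only if (CU) holds.
\end{itemize}
\end{cor}

\begin{rem}
For $r=\infty$ the corollary remains valid, except possibly when $\theta$ is irrational and $(q_1,q_2)$ is, up to order, $(1,5)$, $(3,3)$ or $(4,4)$. We do not know whether these moduli force a blender in the class $C^\infty$. We do not construct real-analytic counterexamples.
\end{rem}

\subsection{Plan of the proofs}

In Section~\ref{sec:return} we compute the limits of the first return maps along the whole curve of transverse heteroclinic points. In Section~\ref{sec:crit} we derive a criterion for blenders in terms of the closure of the set of triples $(\ln|\lambda^k\gamma^m|,k\omega_1,-m\omega_2)$. The use of these triples, and the scheme of the criterion, come from \cite{LT,Li}.

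Theorem~\ref{thm:A} is proved in Section~\ref{sec:A}. The main new step is to let the heteroclinic orbit $\Gamma^1$ slide along the curve. If the criterion fails at every point, then certain linear projections of the curve are powers of one another, and this conflicts with the linear relations among them.

Theorem~\ref{thm:B} is proved in Section~\ref{sec:B}. For five of the exceptional pairs we make the central dynamics isometric. For the pair $(3,3)$ we make it act by inserting and deleting binary digits, in such a way that the central exponents are too large, compared with the entropy, for a blender to exist.

\section{First return maps}\label{sec:return}

\subsection{Local maps}

Take $O_j\in L_j$ and let $F_j$ be the period map near $O_j$. Choose points $M_1^-\in W^u_{loc}(O_1)$ and $M_2^+\in W^s_{loc}(O_2)$ on $\Gamma^0$, and points $M_2^-\in W^u_{loc}(O_2)$ and $M_1^+\in W^s_{loc}(O_1)$ on $\Gamma^1$. The transition maps $F_{12}$ and $F_{21}$ are the iterates of $f$ that take $M_1^-$ to $M_2^+$ and $M_2^-$ to $M_1^+$, restricted to small neighborhoods of these points.

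Use coordinates $(p,y)$ near $O_1$ and $(z,w)$ near $O_2$ in which the local stable manifolds are $\{y=0\}$ and $\{w=0\}$, and the local unstable manifolds are $\{p=0\}$ and $\{z=0\}$. Orbit segments that stay near $O_1$ or $O_2$ are described by the usual cross form (see \cite{SSTC}):
\begin{align*}
F_1^k(p,y)=(p',y')&\iff p'=P_k(p,y'),\quad y=Y_k(p,y'),\\
F_2^m(z,w)=(z',w')&\iff w=W_m(w',z),\quad z'=Z_m(w',z).
\end{align*}
By the inclination lemma, the four functions tend to zero in $C^1$ as $k,m\to\infty$. Put $\K_1=\R$ if $\lambda$ is real and $\K_1=\mathbb C$ otherwise, and define $\K_2$ in the same way for $\gamma$.

\begin{lem}\label{lem:local}
There are a $C^1$ map $x:W^s_{loc}(O_1)\to\K_1$ with $x\circ F_1=\lambda x$, and a continuous family $J_1(y')$ of real-linear maps from $\K_1$ to the $p$-space, such that, uniformly,
\[
P_k=J_1(y')\lambda^kx(p)+o(|\lambda|^k),\qquad \partial_pP_k=J_1(y')\lambda^kDx(p)+o(|\lambda|^k).
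\]
\end{lem}

For $r\ge2$ this is standard \cite{GST,LT}. A proof for $r>1$ is given in Appendix~\ref{sec:app}. Applying the lemma to $F_2^{-1}$, we obtain $u:W^u_{loc}(O_2)\to\K_2$ with $u\circ F_2=\gamma u$, and $J_2(z)$, such that $W_m=J_2(z)\gamma^{-m}u(w')+o(|\gamma|^{-m})$, with the same estimate for the derivative in $w'$.

\subsection{Non-degeneracy conditions}\label{sec:nd}

The cycle is {\em non-degenerate} if the following conditions hold.
\begin{itemize}[leftmargin=1.1cm]
\item[\bf C1.] At $M_2^+$, the tangent spaces of $W^u(L_1)$ and $W^s(L_2)$ intersect trivially, and hence span the kernel of a covector $\mathbf n$. The functionals $\mathbf n\circ\partial_pF_{12}\circ J_1$ on $\K_1$ and $\mathbf n\circ J_2$ on $\K_2$, evaluated at $M_1^-$ and $M_2^+$, are non-zero.
\item[\bf C2.] $W^u(L_2)$ and $W^s(L_1)$ meet transversely at $M_1^+$, along a regular curve $\ell(s)$ with $\ell(0)=M_1^+$. The functions $x(s):=x(\ell(s))$ and $u(s):=u(F_{21}^{-1}\ell(s))$ satisfy $x'(0)\ne0$ and $u'(0)\ne0$.
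\item[\bf C3.] $x(0)\ne0$ and $u(0)\ne0$.
\item[\bf C4.] $x'(0)/x(0)\notin\R$ if $\lambda$ is nonreal, and $u'(0)/u(0)\notin\R$ if $\gamma$ is nonreal.
\end{itemize}
For $r\ge2$ these are conditions C1--C4 of \cite[Appendix A]{Li}. Indeed, the level sets of $x$ and $u$ are the strong-stable and strong-unstable leaves, and the images of $J_1$ and $J_2$ are the central directions of the extended unstable and stable manifolds. We have spelled out the triviality of the intersection in C1, on which the return map formulas of \cite{LT,Li} also rest.

We multiply $x$ and $u$ by constants, and adjust $J_1,J_2$ accordingly, so that both functionals in C1 become the real part.

\subsection{Limits of the first return maps}

By C2, we can use coordinates $(s,y,z)$ near $M_1^+$, where $y$ comes from the chart at $O_1$, $z$ is carried by $F_{21}$ from the chart at $O_2$, and $s$ extends the parameter of $\ell$. Then $x=x(s,z)$ is a function on $\{y=0\}$, and $u=u(s,y)$ is a function on $\{z=0\}$.

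The first return maps are $T_{k,m}=F_{21}\circ F_2^m\circ F_{12}\circ F_1^k$. The pair $(k,m)$ is determined by the initial point of the return, and also by its final point. Put $\mathbb T=\R/2\pi\Z$ and
\[
g_{k,m}=(\ln|\lambda^k\gamma^m|,\ k\omega_1,\ -m\omega_2)\in\R\times\mathbb T^2 .
\]
For $g=(t,\phi_1,\phi_2)$, define
\[
\Phi_g(s,z,\bar s,\bar y)=e^t\Re\big(e^{i\phi_1}x(s,z)\big)-\Re\big(e^{i\phi_2}u(\bar s,\bar y)\big).
\]

\begin{lem}\label{lem:return}
Let $k,m\to\infty$ with $g_{k,m}\to g$. For points in a fixed small neighborhood of $M_1^+$, one has $T_{k,m}(s,y,z)=(\bar s,\bar y,\bar z)$ if and only if
\[
\Phi_g(s,z,\bar s,\bar y)=\eps_1,\qquad y=\eps_2,\qquad \bar z=\eps_3,
\]
where the $\eps_j$ are functions of $(s,z,\bar s,\bar y)$ that tend to zero in $C^1$.
\end{lem}

\begin{proof}
Consider the equation $F_{12}(p',y')=(z_0,w_0)$. By C1, its derivative in $(y',z_0)$ is injective with image $\ker\mathbf n$. By the implicit function theorem, it is equivalent to a system
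\[
(y',z_0)=H(p',w_0),\qquad h(p',w_0)=0,
\]
where $H,h$ are $C^1$, $h$ is scalar, $h(0,0)=0$, and $Dh(0,0)(\Delta p,\Delta w)=\mathbf n(\partial_pF_{12}\Delta p)-\mathbf n(\Delta w)$.

Substitute $p'=P_k(p,y')$ and $w_0=W_m(w',z_0)$. The contraction principle gives $(y',z_0)$ as functions of $(p,w')$. They converge uniformly to the coordinates of $M_1^-$ and $M_2^+$. Since $|\lambda|^k\asymp|\gamma|^{-m}$, Lemma~\ref{lem:local} shows that their derivatives are $O(|\gamma|^{-m})$. Also $\partial_{y'}P_k$ and $\partial_zW_m$ tend to zero. Hence, as functions of $(p,w')$ and in the $C^1$ norm,
\[
p'=J_1\lambda^kx(p)+o(|\gamma|^{-m}),\qquad w_0=J_2\gamma^{-m}u(w')+o(|\gamma|^{-m}).
\]
The equation $|\gamma|^mh=0$ therefore reads $e^t\Re(e^{i\phi_1}x(p))-\Re(e^{i\phi_2}u(w'))=o(1)$ in $C^1$.

The remaining equations are $y=Y_k$ and $\bar z=Z_m$. Here $p$ is a $C^1$ function of $(s,y,z)$, $w'$ is a $C^1$ function of $(\bar s,\bar y,\bar z)$, and the right-hand sides tend to zero in $C^1$. Solving for $(y,\bar z)$ and substituting into the scalar equation proves the lemma.
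\end{proof}

\section{A criterion for the existence of blenders}\label{sec:crit}

Let $G\subset\R\times\mathbb T^2$ be the closure of the subgroup $\{g_{k,m}:k,m\in\Z\}$.

\begin{lem}\label{lem:G}
Every element of $G$ is a limit of elements $g_{k,m}$ with $k,m\to+\infty$.
\end{lem}

\begin{proof}
By Dirichlet's theorem, there is a sequence $k\to\infty$ along which $k\theta$, $k\omega_1/2\pi$ and $k\theta\omega_2/2\pi$ approach $\Z$. If $m$ is the integer nearest to $k\theta$, then $g_{k,m}\to0$. Adding these pairs to a fixed pair gives the claim for the subgroup, and hence for its closure.
\end{proof}

Write $\xi(\phi,s)=\Re(e^{i\phi}x(s))$ and $\zeta(\phi,s)=\Re(e^{i\phi}u(s))$. A prime denotes the derivative in $s$.

\begin{defi}
An element $g=(t,\phi_1,\phi_2)\in G$ is a {\em crossing over $s$} if $\xi'(\phi_1,s)\zeta'(\phi_2,s)\ne0$, and there is a continuous path in $G$ through $g$ along which the function
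\begin{equation}\label{eq:gap}
e^t\xi(\phi_1,s)-\zeta(\phi_2,s)
\end{equation}
takes both signs arbitrarily near $g$. The {\em slope} of the crossing is $A=e^t\xi'(\phi_1,s)/\zeta'(\phi_2,s)$.
\end{defi}

\begin{prop}\label{prop:crit}
Given a neighborhood $U$ of the cycle, the following holds for all small $s$. A crossing over $s$ with $|A|<1$ gives a cs-blender of index $d_1$ in $U$, and one with $|A|>1$ gives a cu-blender of index $d_2$ in $U$. If both kinds exist over the same $s$, the two blenders can be chosen so that their stable and unstable sets intersect cyclically and $C^1$-robustly.
\end{prop}

\begin{proof}
The covering argument below is that of \cite{BD96}, in the form of \cite[Proposition 4.12]{LT}. The closure of the orbit of $\ell(s)$ lies in $U$, so we may replace $\Gamma^1$ by this orbit and assume $s=0$. Suppose first that $|A|<1$.

\smallskip\noindent{\bf Rescaling.} Put $c=(1-|A|)/2$, and fix a finite $(|A|c/4)$-dense subset $\mathcal B\ni0$ of $[-c,c]$. For small $\delta$ and each $B\in\mathcal B$, the intermediate value theorem gives $g_B\in G$ with $\Phi_{g_B}(0,0,\delta B,0)=0$, and $g_B\to g$ as $\delta\to0$. In the variables $S=s/\delta$, $Y=y/\delta^2$, $Z=z/\delta^2$, we have
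\[
\delta^{-1}\Phi_{g_B}\to\zeta'(\phi_2,0)\,(AS+B-\bar S)
\]
in $C^1$ on bounded sets. Let $\eps>0$ be small. Fix a sufficiently small $\delta$, and then use Lemmas~\ref{lem:return} and~\ref{lem:G} to choose distinct large pairs $(k,m)$, one for each $B$. On a neighborhood of $Q=\{|S|,\|Y\|,\|Z\|\le1\}$, the corresponding return maps $T_B$ are given by
\begin{equation}\label{eq:rescaled}
\bar S=AS+B+R_1,\qquad Y=R_2,\qquad \bar Z=R_3,
\end{equation}
where $R_j=R_j(S,\bar Y,Z)$ and $\|R_j\|_{C^1}<\eps$. All orbit segments involved lie in $U$. This description persists under $C^1$-small perturbations of $f$, and so does everything we deduce from it.

\smallskip\noindent{\bf The basic set.} The maps $(S,\bar Y,Z)\mapsto(\bar S,Y,\bar Z)$ are contractions of $Q$ into its interior in the maximum norm. So each bi-infinite sequence in $\mathcal B$ is realized by exactly one orbit in $Q$. Since the $T_B$ have disjoint domains and disjoint images, these orbits form a transitive, locally maximal compact set $\Lambda$. The same contraction shows that the cone $\|\Delta Y\|\ge\|(\Delta S,\Delta Z)\|$ is forward invariant and expanded, and that the opposite cone is backward invariant and expanded backwards. Thus $\Lambda$ is a basic set of index $d_1$.

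\smallskip\noindent{\bf Covering.} Let $\mathcal D$ be the set of graphs $(S,Y)=(D_1(Z),D_2(Z))$ over $\|Z\|\le1$ with $|D_1|<c$, $\|D_2\|<1$ and slope less than $1$. For such a graph, choose $B$ with $|D_1(0)-B|\le|A|c/4$. Substitute $(\bar S,\bar Y)=(D_1(\bar Z),D_2(\bar Z))$ in \eqref{eq:rescaled}, solve the third equation for $\bar Z$, and then solve the first for $S$. We find that the preimage of the graph under $T_B$ contains a graph
\[
S=A^{-1}(D_1(0)-B)+O(\eps),\qquad Y=O(\eps),
\]
with errors $O(\eps)$ in $C^1$. This graph belongs to $\mathcal D$. By induction and compactness, every element of $\mathcal D$ contains a point whose backward orbit under the $T_B$ stays in $Q$. This point lies in $W^u(\Lambda)$, so $\Lambda$ is a cs-blender.

\smallskip\noindent{\bf Two blenders.} For $|A|>1$, apply the above to $f^{-1}$. If both kinds of crossing exist, use the same $\eps$ and $\delta$ for both. The cu-blender contains the fixed point $P$ of its map $T_0$. The local stable manifold of $P$ is a graph over $Z$ of $C^1$ norm $O(\eps)$, so it belongs to $\mathcal D$ and meets the unstable set of the cs-blender. The local unstable manifold of $P$ is a $C^1$-small graph over $(S,Y)$. It meets transversely the local stable manifolds of the cs-blender, which are $C^1$-small graphs over $(S,Z)$. Both intersections are robust.
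\end{proof}

\section{Existence of blenders: proof of Theorem~\ref{thm:A}}\label{sec:A}

We use two consequences of C4, valid for small $s$ when $\lambda$ is nonreal. First, $\xi(\cdot,s)$ and $\xi'(\cdot,s)$ have no common zero. Second, on any small interval of $s$, the functions $\xi(\phi,\cdot)$ and $\xi(\tilde\phi,\cdot)$ are proportional only if $\phi\equiv\tilde\phi\bmod\pi$. The same holds for $\zeta$ when $\gamma$ is nonreal. Put
\[
\xi_k(s)=\xi(k\omega_1,s),\qquad \zeta_m(s)=\zeta(-m\omega_2,s).
\]

\subsection{An irrational rotation angle}

We prove item (1). After a small shift of $\Gamma^1$ along $\ell$, we may assume that all $\xi_k(0)\ne0$ if $q_1<\infty$, and all $\zeta_m(0)\ne0$ if $q_2<\infty$. By Proposition~\ref{prop:crit} and time reversal, it suffices to establish the following two statements.

\medskip\noindent{\bf Case 1: if $q_1=\infty$, there is a crossing over $0$ with $|A|>1$.}
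The elements $g_{k,\lfloor k\theta\rfloor}$ lie in a compact set, and their coordinates $\phi_1$ are dense in $\mathbb T$. A compact set meets only finitely many components of the Lie group $G$. So $\phi_1$ is not constant on the identity component, and $G$ contains a one-parameter subgroup $v(\tau)=(v_0\tau,\tau,v_2\tau)$.

Take $g=(t,\phi_1,\phi_2)\in G$ with $\xi(\phi_1,0)=0$, so that $\xi'(\phi_1,0)\ne0$. Adding $g_{0,m}$ keeps $\phi_1$ fixed and sends $t$ to $+\infty$ as $m\to\infty$. There is $c_0>0$ such that $|\zeta'(\phi_2-m\omega_2,0)|\ge c_0$ for infinitely many $m$. Indeed, this holds for all $m$ if $\gamma$ is real, and for one of any two consecutive $m$ otherwise.

For these $m$, consider the paths $g+g_{0,m}+v(\tau)$, $|\tau|\le\tau_0$, with a small $\tau_0$ independent of $m$. Along them $\xi'$ and $\zeta'$ are bounded away from zero, $\zeta$ and $\zeta'$ are bounded, and $\xi$ has opposite signs at the two ends. So, for large $m$, the function \eqref{eq:gap} has opposite signs at the two ends, and $|e^t\xi'/\zeta'|>1$ on the whole path. Being analytic in $\tau$, the function \eqref{eq:gap} changes sign at one of its zeros. This zero is the required crossing.

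\medskip\noindent{\bf Case 2: if $q_2<\infty$ and $\theta,\omega_1/2\pi,1$ are rationally independent, there is a crossing over $0$ with $|A|<1$.}
Choose $m$ with $\zeta_m'(0)\ne0$. By Kronecker's theorem, $G$ contains $\R\times\mathbb T\times\{-m\omega_2\}$. Take a zero $\phi^*$ of $\xi'(\cdot,0)$. Then $\xi(\phi^*,0)\neq0$, and after adding $\pi$ to $\phi^*$ if necessary, it has the sign of $\zeta_m(0)$. For $\phi_1\ne\phi^*$ near $\phi^*$, define $t$ by $e^t\xi(\phi_1,0)=\zeta_m(0)$. Varying $t$ shows that this is a crossing. Its slope tends to zero as $\phi_1\to\phi^*$. \qed

\subsection{Rational rotation angles}

We prove items (2) and (3). By item (1), we may assume that $q_1,q_2<\infty$. As $\theta$ is irrational, $G$ contains every line $\R\times\{(k\omega_1,-m\omega_2)\}$. If $\xi_k(s)\zeta_m(s)>0$ and $\xi_k'(s)\zeta_m'(s)\ne0$, this line contains a crossing over $s$, with slope $A=\xi_k'\zeta_m/(\xi_k\zeta_m')$. Suppose that $U$ contains no blender. By Proposition~\ref{prop:crit}, for all small $s$ and all $k,m$,
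\begin{equation}\label{eq:identity}
\xi_k'\,\zeta_m'\,(\xi_k'\zeta_m-\xi_k\zeta_m')(\xi_k'\zeta_m+\xi_k\zeta_m')=0\qquad\text{whenever }\ \xi_k\zeta_m>0 .
\end{equation}
This proves item (3). To prove item (2), we show that \eqref{eq:identity} forces $(q_1,q_2)$ to be exceptional.

Only finitely many continuous functions appear in \eqref{eq:identity}. So we can pass to an interval of $s$ on which no $\xi_k$ or $\zeta_m$ vanishes, and each factor in \eqref{eq:identity} vanishes either identically or nowhere. Call a function a {\em power of $h$} if it equals $c|h|^e$ with $c\ne0$ and $e\in\{-1,0,1\}$. The following statements hold, also with the roles of $\xi$ and $\zeta$ interchanged.
\begin{enumerate}[label=(\alph*)]
\item If $\zeta_m$ is not constant, then every $\xi_k$ of the same sign is a power of $\zeta_m$. This follows by integrating \eqref{eq:identity}.
\item Three pairwise non-proportional $\xi_k$ cannot be powers of the same non-constant function. Otherwise they would be linearly independent, whereas they lie in the span of $\Re x$ and $\Im x$.
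\item If $q_1\ge3$, then among the $q_1$ functions $\xi_k$ there are $\lfloor q_1/2\rfloor$ of one sign and $\lceil q_1/2\rceil$ of the other. Those of the same sign are pairwise non-proportional, so at most one of them is constant. If $q_1\le2$, no $\xi_k$ is constant, by C2.
\end{enumerate}
By symmetry, assume $q_1\ge q_2$, so that $q_1\ge3$.

If $q_2=1$, then (a)--(c) give $\lfloor q_1/2\rfloor\le2$. So $q_1\in\{3,4,5\}$.

If $q_2=2$, then $\zeta_1=-\zeta_0$, and all $\xi_k$ are powers of $\zeta_0$. Up to proportionality, there are $q_1$ of them for odd $q_1$, and $q_1/2$ for even $q_1$. So $q_1=4$ by (b).

If $q_2\ge4$, there is a non-constant $\zeta_m$ of each sign. Hence $\lceil q_1/2\rceil\le2$, and $q_1=q_2=4$.

It remains to exclude $q_2=3$, $q_1\ge4$. Here there is a non-constant $\xi_k$ of each sign. If $q_1$ is even, then $-\xi_k$ belongs to the family together with $\xi_k$, so all three $\zeta_m$ are powers of one non-constant $\xi_k$. If $q_1$ is odd, then three of the $\xi_k$ have the same sign. By (a) and (b), every $\zeta_m$ of that sign is constant. The $\zeta_m$ of the opposite sign are powers of one non-constant $\xi_k$, and constants are powers of it too. In both cases the three functions $\zeta_m$ contradict (b). \qed

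\section{Cycles without blenders: proof of Theorem~\ref{thm:B}}\label{sec:B}

\subsection{A family of models}\label{sec:model}

Choose $\lambda,\gamma$ with the given moduli, and real numbers $0<|\sigma|<\rho<\min(1/10,|\lambda|,|\gamma|^{-1})$. In this section $x\in\K_1$, $u\in\K_2$ and $y,v,p,w\in\R$ denote coordinates in two charts, in which
\[
F_1(x,y,p,w)=(\lambda x,\sigma^{-1}y,\rho p,\rho^{-1}w),\qquad F_2(u,v,p,w)=(\gamma u,\sigma v,\rho p,\rho^{-1}w).
\]
Take smooth curves $x(s),u(s)$ that satisfy C2--C4 at a point $s_0$. Extend them to local coordinates
\[
x(s,\nu)=x(s)+\nu e_1,\qquad u(s,\eta)=u(s)+\eta e_2,
\]
where $e_1,e_2$ are constant transverse vectors. If $\lambda$ is real, we omit $v,\nu$ and the equations for them. If $\gamma$ is real, we omit $y,\eta$ and the equations for them. The dimension is thus $4$ or $5$. Put
\[
M_1^+=(x(s_0),0,1,0),\quad M_1^-=(0,0,0,1),\quad M_2^+=(0,0,1,0),\quad M_2^-=(u(s_0),0,0,1).
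\]
Both transition maps send $(p,w)$ to $(p+1,w-1)$. On the other coordinates they act by
\begin{align*}
F_{12}:&\quad \Re u=\Re x+\chi,\quad \Im u=y,\quad v=\Im x,\\
F_{21}:&\quad s\mapsto s,\quad \nu=v-\psi,\quad y=\eta+\tilde\psi .
\end{align*}

The corrections $\chi,\psi,\tilde\psi$ allow us to adjust each return map separately. Let $\beta$ be a smooth function equal to $1$ on $[3/4,5/4]$ and supported in $(1/2,3/2)$. In the coordinates before the transition, put
\begin{align*}
\chi&=\sum\nolimits_a\beta(\rho^{-k}p)\,\beta(\rho^{-m}(w-1))\,\chi_a(\Im x,y),\\
\psi&=\sum\nolimits_a\beta\big(\rho^{-k}(\rho^{-m}p-1)\big)\,\psi_a(s),\qquad
\tilde\psi=\sum\nolimits_a\beta\big(\rho^{-m}(\rho^{-k}(w-1)-1)\big)\,\tilde\psi_a(s),
\end{align*}
where $a=(k,m)$ runs over pairs of positive integers. In each sum the cut-offs have disjoint supports. Let $r\ge2$ be an integer, and suppose that, on bounded sets,
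\begin{equation}\label{eq:small}
\|\chi_a\|_{C^r}+\|\psi_a\|_{C^r}+\|\tilde\psi_a\|_{C^r}=O(\rho^{(r+1)(k+m)}).
\end{equation}
Then the series converge in $C^r$. The sums $\chi,\psi$ vanish with their derivatives at $p=0$, and $\tilde\psi$ does so at $w=1$. Hence the transition maps are local diffeomorphisms, and C1--C4 hold.

Restrict $F_1$ and $F_2$ to large boxes subject to $|p|\le2$ and $|w|\le2\rho$. The four maps then have disjoint domains and disjoint images. We can make all of them preserve orientation by choosing the sign of $\sigma$, the orientation of the second chart, and the sign of $e_1$ or $e_2$. By the disc theorem \cite[Chapter 8, \S3]{Hi}, they extend to a $C^r$ diffeomorphism $f$ of any given connected manifold of this dimension. If there are no corrections, we can take $f$ of class $C^\infty$.

Let $U$ be a small neighborhood of the cycle. Every periodic orbit in $U$, other than $L_1$ and $L_2$, is a concatenation of returns with large $k,m$, each taking $k+m+2$ iterates. The coordinates $(p,w)$ evolve independently of the others, with multipliers $\rho^{\pm(k+m)}$ per return. Along a return with pair $a$, the cut-offs with index $a$ are locally equal to $1$, and the others vanish. Thus the return $(s,\nu,\eta)\mapsto(\bar s,\bar\nu,\bar\eta)$ is given by
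\begin{gather}
\Re V=\Re X+\chi_a(\Im X,\Im V),\qquad\text{where } X=\lambda^kx(s,\nu),\ \ V=\gamma^{-m}u(\bar s,\bar\eta),\label{eq:R1}\\
\bar\nu=\sigma^m\Im X-\psi_a(\bar s),\qquad \eta=\sigma^k\Im V-\tilde\psi_a(s).\label{eq:R2}
\end{gather}

\subsection{An obstruction to blenders}

The next lemma rests on the familiar principle that a blender needs enough entropy relative to its exponents; compare \cite{ACW,Bi}.

\begin{lem}\label{lem:obs}
Suppose that the equations \eqref{eq:R1}--\eqref{eq:R2} are affine. Suppose also that there is $\kappa>0$ such that all negative Lyapunov exponents of hyperbolic periodic orbits near the cycle are at most $-\kappa$. Then a sufficiently small $U$ contains no cs-blender. The symmetric statement holds for positive exponents and cu-blenders.
\end{lem}

\begin{proof}
Let $\Lambda\subset U$ be a basic set of index $d^u$. Since the returns are affine, a hyperbolic periodic orbit is determined by its sequence of pairs $(k,m)$. If all $k,m\ge K$, then $\Lambda$ has at most $2+2\sum_{j\le n/K}\binom nj$ points of period $n$. The entropy $h$ of a basic set is the growth rate of its periodic points \cite[Section 18.5]{KH}. So $h<\kappa$ if $U$ is small. Fix $h<h'<\kappa'<\kappa$.

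We use Kalinin's theorem \cite[Theorem 1.3 and the remarks after Theorem 1.4]{Ka}: if all periodic exponents of a H\"older linear cocycle over a basic set are at most $-\kappa$, then the norm of its $n$-th iterate is $O(e^{-(\kappa-\eps)n})$, uniformly, for every $\eps>0$. Apply it to $Df$ on the stable bundle. By the graph transform, there is then $\delta>0$ with the following property. If the backward orbits of two points of $\Lambda$ stay $\delta$-close for $n$ steps, their local unstable manifolds are within $O(e^{-\kappa'n})$ of each other.

Take an $(n,\delta)$-spanning set with $O(e^{h'n})$ elements. It follows that $W^u_{loc}(\Lambda)$ is covered by $O(e^{h'n+d^u\kappa'n})$ balls of radius $e^{-\kappa'n}$. Hence $W^u(\Lambda)$ has zero $(d^u+1)$-dimensional Hausdorff measure.

Any disc of dimension $d-d^u-1$ is the core of a $C^1$ tube, foliated by nearby discs that are parametrized by a $(d^u+1)$-ball. The projection to this ball is Lipschitz, so almost every disc of the tube misses $W^u(\Lambda)$. Thus $\Lambda$ is not a cs-blender.
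\end{proof}

The last paragraph also shows that a periodic orbit is not a blender. So $U$ contains no blender if $L_1$ and $L_2$ are its only hyperbolic periodic orbits.

\subsection{Proof of items (1) and (2)}

We use no corrections. Take $s_0=0$, $e_1=\pm x_0$, $e_2=\pm u_0$, and
\[
x(s)=x_0(1+\iota_1s),\qquad u(s)=u_0(1+\eps\iota_2s),\qquad 0<\eps\le1,
\]
where $\iota_j=i$ if $\K_j=\mathbb C$ and $\iota_j=1$ otherwise. In both items we may assume $q_2<\infty$. Choose $u_0$ so that all $\zeta_m(0)\ne0$.

For item (2), choose $x_0$ so that all $\xi_k(0)\ne0$. The ratios $\Re(\lambda^kx_0)/\Re(\gamma^{-m}u_0)$ lie in a finite union of geometric progressions. After rescaling $x_0$, they stay away from $1$. Then \eqref{eq:R1} has no solutions near the cycle, and $L_1,L_2$ are the only periodic orbits in a small $U$.

For item (1), by time reversal it is enough to treat the failure of (CS). So $\theta,\omega_1/2\pi,1$ are rationally dependent. We claim that $x_0$ can be chosen so that all returns in a small $U$ satisfy
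\begin{equation}\label{eq:lower}
|\lambda^k\gamma^m|\ge c,\qquad |\xi_k'(0)|\ge c,
\end{equation}
with $c>0$ independent of $\eps$. The first bound follows from \eqref{eq:R1}, since $\zeta_m(0)$ is bounded away from zero. The second holds for a generic $x_0$ if $q_1<\infty$.

If $q_1=\infty$, then $n\theta\in\Z\,\omega_1/2\pi+\Z$ for some integer $n\ge1$. Choose $x_0>0$ so that no number $|\zeta_m(0)|/x_0$ is an integer power of $|\gamma|^{1/2n}$. If the second bound failed, there would be solutions of \eqref{eq:R1} with $(s,\nu,\bar s,\bar\eta)\to0$ and $\sin k\omega_1\to0$. Along them $m-k\theta$ would approach $\frac1{2n}\Z$, while $|\gamma|^{m-k\theta}x_0/|\zeta_m(0)|\to1$. This contradicts the choice of $x_0$.

By \eqref{eq:R1}--\eqref{eq:lower}, complexified tangent vectors satisfy
\begin{gather*}
|\Delta s|\le C(\eps|\Delta\bar s|+|\Delta\nu|+|\Delta\bar\eta|),\qquad
|\Delta\bar\nu|\le C|\lambda|^{k+m}(|\Delta s|+|\Delta\nu|),\\
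|\Delta\eta|\le C|\sigma|^k(|\Delta\bar s|+|\Delta\bar\eta|),
\end{gather*}
with $C\ge1$ independent of $\eps$. Take $\eps=1/(4C)$ and put $N=|\Delta s|+4C|\Delta\eta|$. For large $k,m$ we get $N\le\frac12\bar N+C|\Delta\nu|$. If $N>4C|\Delta\nu|$, then $\bar N\ge\frac32N$ and $\bar N>4C|\Delta\bar\nu|$, so the vector keeps growing.

Therefore a stable eigenvector of a periodic orbit in the $(s,\nu,\eta)$-space satisfies $N\le4C|\Delta\nu|$ at every return. Its component $\Delta\nu$ is then contracted by a factor $O(|\lambda|^{k+m})$ per return. The stable eigenvector in the $(p,w)$-plane is contracted by $\rho^{k+m}$. So all negative exponents are at most $\frac12\ln|\lambda|$ if $U$ is small, and Lemma~\ref{lem:obs} applies. \qed

\subsection{Proof of item (3)}

By time reversal, assume $q_1\ge q_2$. In all examples below, the numbers $\xi_k(s_0)$ and $\zeta_m(s_0)$ are non-zero. Let
\[
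\mathcal A=\Big\{(k,m):\ \frac23\le\frac{\Re(\lambda^kx(s_0))}{\Re(\gamma^{-m}u(s_0))}\le\frac32\Big\}.
\]
We set the corrections equal to zero for $a\notin\mathcal A$. By \eqref{eq:R1}, only pairs from $\mathcal A$ then occur in a small $U$. For these pairs $|\lambda|^k\asymp|\gamma|^{-m}$, and so $k\asymp m$.

\subsubsection*{Reduction to the central dynamics}

For $a\in\mathcal A$ we will choose $\chi_a$ and an affine bijection $h_a$ of $\R$, independent of $\sigma$, with two properties. For $\nu=\bar\eta=0$, equation \eqref{eq:R1} is equivalent to $\bar s=h_a(s)$. In general it implies
\begin{equation}\label{eq:dev}
|\bar s-h_a(s)|+|s-h_a^{-1}(\bar s)|\le K^{k+m}(|\nu|+|\bar\eta|)
\end{equation}
for a constant $K$. Moreover, either the $h_a$ are isometries with bounded translation parts, or the curves $x(s),u(s)$ are affine and the coefficients of $h_a^{\pm1}$ are at most $K^{k+m}$. Put
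\[
\psi_a(\bar s)=\sigma^m\Im\big(\lambda^kx(h_a^{-1}(\bar s))\big),\qquad
\tilde\psi_a(s)=\sigma^k\Im\big(\gamma^{-m}u(h_a(s))\big).
\]
Since $k\asymp m$, these functions satisfy the bound \eqref{eq:small} if $|\sigma|$ is small enough. For small $|\sigma|$, \eqref{eq:R2} and \eqref{eq:dev} also give
\begin{equation}\label{eq:contr}
|\bar\nu|+|\eta|\le e^{-(k+m)}(|\nu|+|\bar\eta|).
\end{equation}
Summing \eqref{eq:contr} over a period shows that $\nu=\eta=0$ on every periodic orbit in $U$ other than $L_1,L_2$. For nearby $s$, the relation $(s,0,0)\mapsto(h_a(s),0,0)$ solves \eqref{eq:R1}--\eqref{eq:R2}. Hence {\em the product of the slopes $h_a'$ over the period is a multiplier of the orbit}.

\subsubsection*{The pairs other than $(3,3)$}

Here $q_1\in\{3,4,5\}$. Take $s_0=0$ and $\chi_a=0$, and define $x(s)$ by
\begin{equation}\label{eq:hyperbola}
\Re x(s)=e^s,\qquad \Re\big(e^{2\pi i/q_1}x(s)\big)=e^{-s}.
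\end{equation}
Put $u(s)=e^s$ if $\gamma$ is real, and $u(s)=x(s)$ if $q_2=4$. Conditions C2--C4 hold, and $x(0)=e^{-\pi i/q_1}/\cos(\pi/q_1)$.

If $q_1=3$ or $5$, then $\gamma>0$, and the only $\xi_k$ that are positive at $0$ are the two functions in \eqref{eq:hyperbola}. If $q_1=4$, all $\xi_k$ and $\zeta_m$ have the form $\pm e^{\pm s}$. In either case, for $a\in\mathcal A$ and $\nu=\bar\eta=0$, equation \eqref{eq:R1} reads $e^{\pm\bar s}=c_ae^{\pm s}$ with $c_a\in[2/3,3/2]$. So $h_a$ is an isometry, and \eqref{eq:dev} holds. Every periodic orbit in $U$ other than $L_1,L_2$ has a multiplier $\pm1$. Hence $U$ contains no blender.

\subsubsection*{The pair $(3,3)$}

Take $s_0=1/2$, $e_1=\pm1$, $e_2=1$, and
\[
x(s)=-1+i(s-\tfrac12),\qquad u(s)=1+i(s-\tfrac12).
\]
If $3\mid k$, then $\xi_k=-1$; otherwise $\xi_k=\frac12\pm\frac{\sqrt3}2(s-\frac12)$. If $3\mid m$, then $\zeta_m=1$; otherwise $\zeta_m=-\frac12\pm\frac{\sqrt3}2(s-\frac12)$. So for $a\in\mathcal A$ exactly one of $k,m$ is divisible by $3$. At $\nu=\bar\eta=0$ we have
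\[
\begin{array}{lll}
\Re V-\Re X=l_a(\bar s-c_a),&\Im X=|\lambda|^k(s-\frac12),&\text{if }3\mid k,\\[3pt]
\Re V-\Re X=l_a(s-c_a),&\Im V=|\gamma|^{-m}(\bar s-\frac12),&\text{if }3\mid m,
\end{array}
\]
where $|l_a|\asymp|\lambda|^k$ and $|c_a-\frac12|\le\frac1{2\sqrt3}$.

Fix an integer $N$ with $2^{-N}\le\rho^{r+1}$, and put $n_a=N(k+m)$. Let $b_a$ be the block of $10n_a$ binary digits formed by the first $n_a$ digits of $c_a$, followed by $9n_a$ zeros if $3\mid k$, and by $9n_a$ ones if $3\mid m$. The affine map
\[
H_a(s)=0.b_a+2^{-10n_a}s
\]
inserts the block $b_a$ in front of the binary digits of $s\in(0,1)$.

If $3\mid k$, let $\chi_a$ be $l_a(H_a(s)-c_a)$, written as an affine function of $\Im X$, and let $h_a=H_a$. If $3\mid m$, let $\chi_a$ be $l_a(H_a(\bar s)-c_a)$, written as an affine function of $\Im V$, and let $h_a=H_a^{-1}$. The coefficients of $\chi_a$ are $O(2^{-n_a})$, so \eqref{eq:small} holds. Equation \eqref{eq:R1} is affine, and it has the two properties required in the reduction. We now bound the exponents of a periodic orbit in $U$, other than $L_1,L_2$. Let $\Sigma$ be the sum of $k+m$ over its period.

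\smallskip\noindent{\bf The central multiplier.} A return with $3\mid k$ inserts a block in which at least $9/10$ of the digits are zeros. A return with $3\mid m$ deletes a block in which at least $9/10$ of the digits are ones. Suppose that $I$ digits are inserted and $D$ are deleted during the period. For large $n$, the first $n$ digits of $s$ are transformed into the first $n+I-D$ digits of the same number $s$.

If $I\le D$, the number of zeros does not increase, so $9I\le D$. If $I\ge D$, the number of ones does not decrease, so $9D\le I$. In both cases
\[
|I-D|\ge\tfrac45(I+D)=8N\Sigma .
\]
The central multiplier $2^{D-I}$ therefore has logarithm at least $\Sigma$ in absolute value.

\smallskip\noindent{\bf The other multipliers.} Those in the $(p,w)$-plane are $\rho^{\pm\Sigma}$. Consider an eigenvector in the $(s,\nu,\eta)$-space with $(\Delta\nu,\Delta\eta)\ne0$, and write the absolute value of its multiplier as $e^{\vartheta\Sigma}$. The returns are affine, so the components of its iterates satisfy \eqref{eq:contr}. Divide each iterate by $e^{\vartheta t}$, where $t$ is the sum of $k+m$ over the returns made so far. The absolute values of the components become periodic, and they satisfy \eqref{eq:contr} with the factor $e^{(|\vartheta|-1)(k+m)}$. Summing over the period gives a contradiction if $|\vartheta|\le1/2$.

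\smallskip
The period is at most $2\Sigma$, so all exponents of the orbit are at least $1/4$ in absolute value. The exponents of $L_1$ and $L_2$ are fixed and non-zero. By Lemma~\ref{lem:obs}, a small $U$ contains no blender of either type.

\subsubsection*{Infinitely smooth examples}

For the pairs $(q_1,q_2)=(3,1),(4,1),(4,2)$ no corrections are needed. Take $s_0=0$, $u(s)=e^s$ and $e_1=\pm i$.

If $q_1=3$, put $x(s)=e^s+is$. Only returns with $3\mid k$ occur, and \eqref{eq:R1} reads $\bar s=s+\ln(\lambda^k\gamma^m)$ for all $\nu$. The returns preserve the form $ds$, so every periodic orbit in $U$ other than $L_1,L_2$ has a multiplier $1$.

If $q_1=4$, put $x(s)=e^s-ie^{-s}$ and write $x=x_1+ix_2$. Then $F_{12}$ is given by $(u,v)=(x_1,x_2)$, and $F_{21}$ by $(x_1,x_2)=(u,\pm v-1/u)$. Consider the vector field equal to $x_1\partial_{x_1}-x_2\partial_{x_2}$ in the first chart and to $u\partial_u-v\partial_v$ in the second. It is preserved by $F_2,F_{12},F_{21}$, and $F_1$ reverses its sign. It does not vanish near $M_1^+$, so every periodic orbit in $U$ other than $L_1,L_2$ has a multiplier $\pm1$.

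In both cases $U$ contains no blender. This completes the proof of Theorem~\ref{thm:B}. \qed

\appendix
\section{Proof of Lemma~\ref{lem:local}}\label{sec:app}

Choose $\alpha\in(0,1)$ so that $f$ and the coordinates are $C^{1+\alpha}$. Let $\mathcal P(p,y)$ be the $p$-component of $F_1$, and put $A_0=\partial_p\mathcal P(0,0)$. Identify the central eigenspace of $A_0$ with $\K_1$, and let $\pi$ be the spectral projection onto it. In a suitable norm, $\|A_0\|=|\lambda|$ and $A_0^n=\lambda^n\pi+o(|\lambda|^n)$. Expanding the product shows that, for any matrices $C_j$,
\begin{equation}\label{eq:prod}
\|C_n\cdots C_1-A_0^n\|\le|\lambda|^n\Big(\exp\Big(|\lambda|^{-1}\sum\nolimits_j\|C_j-A_0\|\Big)-1\Big).
\end{equation}

Let $(p_j,y_j)$, $0\le j\le k$, be the orbit with $p_0=p$ and $y_k=y'$. By hyperbolicity, $\|p_j\|\le C\tau^j$ and $\|y_j\|\le C\tau^{k-j}$ for some $\tau<1$. The point $(p_j,y_j)$ lies on the $(k-j)$-th preimage of the disc $\{y=y'\}$, which is a graph over the $p$-space. By the inclination lemma, its slope $G_j$ is bounded and tends to zero as $k-j\to\infty$. Thus
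\[
\partial_pP_k=B_{k-1}\cdots B_0,\qquad B_j=\partial_p\mathcal P(p_j,y_j)+\partial_y\mathcal P(p_j,y_j)\,G_j .
\]
Since $\partial_y\mathcal P(0,y)=0$, we have $\|B_j-A_0\|\le C(\tau^{\alpha j}+\tau^{\alpha(k-j)})$. For fixed $j$ and $k\to\infty$, uniformly in $(p,y')$,
\[
B_j\to B_j^+:=\partial_p\mathcal P(F_1^j(p,0)),\qquad B_{k-j}\to B_j^-:=\partial_p\mathcal P(F_1^{-j}(0,y')),
\]
and $\|B_j^\pm-A_0\|\le C\tau^{\alpha j}$. Put
\[
D_n=\lambda^{-n}\pi B^+_{n-1}\cdots B^+_0,\qquad J^{(n)}=B_1^-\cdots B_n^-\,\lambda^{-n}\big|_{\K_1}.
\]
By \eqref{eq:prod}, consecutive terms of each sequence differ by $O(\tau^{\alpha n})$, so both converge uniformly. Let $J_1=\lim J^{(n)}$. The map $D_n$ is the derivative of $\lambda^{-n}\pi F_1^n$ on $W^s_{loc}(O_1)$, and this function vanishes at $O_1$. So these functions converge in $C^1$ to a map $x$ with $x\circ F_1=\lambda x$.

Applying \eqref{eq:prod} to the $k-2n$ middle factors of $\partial_pP_k$, we get
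\[
\limsup_{k\to\infty}|\lambda|^{-k}\,\|\partial_pP_k-J^{(n)}\lambda^kD_n\|=O(\tau^{\alpha n}).
\]
Letting $n\to\infty$ proves the estimate for $\partial_pP_k$. The estimate for $P_k$ follows by integrating from $p=0$, where $P_k$ and $x$ vanish. \qed

\end{document}
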